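\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{geometry}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\gbar}{\bar g}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\no}{n^{\circ}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\conc}{\mathcal{C}}
\newcommand{\Ppi}{\Pr\nolimits_{\pi}}

\begin{document}

\title{Fixed-Width Output Analysis Without a Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard rule for ending a Markov chain Monte Carlo simulation
estimates the variance in a central limit theorem and stops once the
resulting interval is narrow. We show that valid stopping requires no
central limit theorem and no mixing rate. A single procedure, which
sees only the output, attains the nominal coverage asymptotically for
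every Harris ergodic chain whose ergodic average has a definite
polynomial rate of convergence. The rate may be unknown and there need
be no limit distribution. The run length has the same order as that of
an oracle. If a limit distribution does exist, a second procedure has
exact asymptotic coverage and a run length arbitrarily close to the
oracle's. Three impossibility results mark the boundary of these
theorems. One implies that every rule based on a consistent variance
estimator fails for some reversible chain whose suitably normalized
ergodic average is asymptotically normal.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\pi$ be a probability distribution on $\sX$, let $g$ be a real
$\pi$-integrable function, and consider estimating $\mu:=E_\pi g$ by
Markov chain Monte Carlo (MCMC). Throughout, $X=\{X_0,X_1,\dots\}$ is
Harris ergodic with invariant distribution $\pi$, meaning that it is
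aperiodic, $\pi$-irreducible and positive Harris recurrent
\citep{mt}. Then $\gbar_n:=n^{-1}\sum_{i<n}g(X_i)$ tends to $\mu$
almost surely, and the user has to decide when to stop.

A \textit{fixed-width procedure} is given a half-width $\epsilon>0$. It
reads $g(X_0),g(X_1),\dots$ up to a stopping time $T(\epsilon)$ and
computes an estimate $\hat\mu(\epsilon)$ from what it has read. Its
coverage is
\[
c(\epsilon):=\Pr\big(T(\epsilon)<\infty,\ |\hat\mu(\epsilon)-\mu|\le\epsilon\big).
\]
Fix $\delta\in(0,1)$ and call the procedure \textit{valid} if
$\liminf_{\epsilon\to0}c(\epsilon)\ge1-\delta$. We measure its cost
against the run length of an oracle who knows the sampling distribution
of the stationary ergodic average,
\[
\no(\epsilon):=\min\{n:\Ppi(|\gbar_m-\mu|\le\epsilon)\ge1-\delta
\text{ for all }m\ge n\}.
\]

Following \citet{cr}, \citet{gw} proved validity from a functional
central limit theorem and a strongly consistent variance estimator.
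\citet{jhcn} verified these hypotheses for batch means and regenerative
simulation under geometric ergodicity, with minorization and moment
conditions. Later work weakened the conditions and treated other
estimators and vector-valued $g$ \citep{bl,fj,vfj,pyz}. \citet{nak} and
\citet{dg} dispensed with the variance estimator but kept the
functional limit theorem. All of these results need a central limit
theorem (CLT). This is hard to verify for a realistic sampler, and it
can fail when the target is heavy-tailed or the chain has long holding
times \citep{rob,bmr,brz}. In those cases a warning against stopping
early is most needed.

This paper asks when fixed-width analysis is possible at all, and at
what cost. There are three answers.
\begin{enumerate}
\item It suffices that $\gbar_n-\mu$ have a polynomial rate of
  convergence, in the sense of Condition (R) below. One procedure is
  valid for all such chains, with $T/\no$ tight
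  (Theorem~\ref{thm:rate}). No limit distribution is assumed.
\item If the normalized error has a limit distribution of any kind, the
  coverage can be made to converge to $1-\delta$ with $T/\no$
  arbitrarily near one. For a non-normal limit, $T/\no$ can instead be
  made arbitrarily small (Theorem~\ref{thm:limit}).
\item An upper bound on the rate cannot replace (R), the constant in
  the first result cannot be uniform over chains, and the second result
  cannot be improved to $T/\no\to1$ (Theorem~\ref{thm:no}).
\end{enumerate}
The main difficulty is to rule out early stopping. The rate is unknown,
so the output must be inspected at an unbounded number of time scales,
and without a mixing rate the errors in a distributional approximation
are not summable over those scales. We use instead an
anti-concentration bound for Markov bridges, which is summable for
every Harris ergodic chain satisfying (R).

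Several ingredients are borrowed. Theorem~\ref{thm:limit} combines the
two-stage scheme of \citet{stein}, used in simulation by \citet{nak},
with subsampling \citep{pr}. Subsampling with an estimated rate is due
to \citet{bpr}, and \citet{rw} applied subsampling to heavy-tailed
means at a fixed sample size. Order statistics of batch estimates are
used by \citet{hulc}, and \citet{peng} estimates a heavy-tailed mean by
correcting for its tails. Theorem~\ref{thm:no} builds on the
hidden-mass argument of \citet{bs}. The closest work is the recent
preprint of \citet{bgy}, which extends subsampling to sequential
stopping with infinite-variance output in view. We have not compared
its hypotheses with ours in detail, and claim no priority for the bare
fact that exact coverage is attainable under a stable limit.
Subsampling estimates a limit distribution, however, and
Theorem~\ref{thm:rate} covers chains that have none. To our knowledge
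that theorem, the run-length assertions of Theorem~\ref{thm:limit}, and
Theorem~\ref{thm:no} are new.

Section~\ref{sec:theory} states the conditions and the Markov chain
facts that we use. Section~\ref{sec:oa} presents the procedures and the
main results, and Section~\ref{sec:ex} gives examples. The longer
proofs are in the appendices.

\section{Basic Markov Chain Theory}
\label{sec:theory}
The $\sigma$-field on $\sX$ is countably generated. We write $\Pr$ for
the chain with an arbitrary fixed initial distribution, $\Ppi$ for the
stationary chain, and $\mathcal F_t$ for $\sigma(X_0,\dots,X_t)$. Set
\[
\gbar(s,b):=\frac1b\sum_{i=s}^{s+b-1}g(X_i),\qquad S_n:=n(\gbar_n-\mu).
\]
Tightness of a family indexed by $\epsilon$ or $u$ refers to the limit
as the index tends to zero.

Let $d_\ell(x):=\sup_A|P^\ell(x,A)-\pi(A)|$ and
$\bar d_\ell:=E_\pi d_\ell$. Both tend to zero as $\ell\to\infty$. The
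joint law of $(X_0,\dots,X_t)$ and $(X_{t+\ell},X_{t+\ell+1},\dots)$ is
within $Ed_\ell(X_t)$, in total variation, of the law in which the
second piece is an independent stationary chain. Moreover,
\begin{equation}
\label{eq:gap}
\sup_t Ed_\ell(X_t)\to0\qquad\text{as }\ell\to\infty,
\end{equation}
because this holds for each $t$ and the law of $X_t$ converges to $\pi$
in total variation.

One consequence will be called \textit{independence of blocks}. Under
$\Ppi$, take a fixed number of consecutive blocks, and divide their
centered sums by a common factor tending to infinity. If each converges
in law, then they converge jointly to independent limits. Indeed,
deleting the last $\ell$ terms of each block does not affect the
limits, and \eqref{eq:gap} applies to what remains.

In each of the following conditions $e_n>0$ is a sequence, unknown to
the user, such that $a_n:=ne_n\to\infty$.
\begin{enumerate}
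\item[(R)] The sequence $(\gbar_n-\mu)/e_n$ is tight, and no
  subsequence converges in law to a constant. For some $\gamma>0$ and
  $C_0<\infty$,
  \begin{equation}
  \label{eq:decay}
  e_n\le C_0(m/n)^\gamma e_m\qquad\text{for all }m\le n.
  \end{equation}
\item[(L)] The sequence $(\gbar_n-\mu)/e_n$ converges in law to a
  nonconstant random variable $Z$, and $e_n=O(n^{-\gamma})$ for some
  $\gamma>0$.
\end{enumerate}
By \eqref{eq:gap} and $a_n\to\infty$, neither condition depends on the
initial distribution. A CLT with positive variance is the special case
of (L) with $e_n=n^{-1/2}$. The next lemma is essentially classical
\citep[Ch.~18]{il}.

\begin{lemma}
\label{lem:stable}
Under (L), $Z$ is strictly stable with index $\alpha\in(1,2]$, the
sequence $e_n$ is regularly varying with index $-H$, where
$H:=1-1/\alpha$, and (R) holds. If $z$ is the $(1-\delta)$-quantile of
$|Z|$, then $\epsilon/e_{\no(\epsilon)}\to z$ as $\epsilon\to0$.
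\end{lemma}
\begin{proof} See Appendix~\ref{app:basic}. \end{proof}

The following inequality takes the place of a mixing rate. Its random
correction term does not depend on the function being averaged.

\begin{lemma}
\label{lem:cheb}
Let $f:\sX^{m+1}\to[0,1]$ be measurable and
$f_i:=f(X_i,\dots,X_{i+m})$. Fix $\ell\ge1$, and let
$D_i:=d_\ell(X_{i-\ell})$ for $i\ge\ell$ and $D_i:=1$ otherwise. For
all $s\ge0$, $n\ge1$ and $\eta>0$,
\[
\Pr\left(\Big|\frac1n\sum_{i=s}^{s+n-1}f_i-E_\pi f_0\Big|
>\eta+\frac1n\sum_{i=s}^{s+n-1}D_i\right)\le\frac{2(m+\ell)}{n\eta^2}.
\]
Consequently, given $k_n$ such functions with $m=m_n\ge1$ and
$k_nm_n/n\to0$, the maximum of $|n^{-1}\sum_{i<n}f_i-E_\pi f_0|$ over
these functions tends to zero in probability.
\end{lemma}
\begin{proof}
Let $\varphi_i:=E(f_i\mid\mathcal F_{i-\ell})$ for $i\ge\ell$ and
$\varphi_i:=f_i$ otherwise. Then $|\varphi_i-E_\pi f_0|\le D_i$. The
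variables $f_i-\varphi_i$ are centered, bounded by one, and orthogonal
at lags of $m+\ell$ or more, so Chebyshev's inequality gives the bound.
For the last assertion use a union bound, note that
$n^{-1}\sum_{i<n}D_i\to\bar d_\ell$ almost surely, and let
$\ell\to\infty$.
\end{proof}

\subsection{The Split Chain}
Our procedures do not use regeneration, but it offers a way to check
the conditions. Suppose that $P(x,\cdot)\ge s(x)Q(\cdot)$, where $Q$ is
a probability measure and $E_\pi s>0$. Started from $Q$, the split
chain breaks into independent and identically distributed tours
\citep{mty}. Let $N_r$ be the length of the $r$th tour and $\xi_r$ the
sum of $g-\mu$ over it. Then $EN_1<\infty$ and $E\xi_1=0$.

\begin{proposition}
\label{prop:split}
\begin{enumerate}
\item If $\xi_1$ is in the domain of attraction of a stable law of
  index $\alpha\in(1,2]$, then (L) holds.
\item If $\Pr(|\xi_1|>t)\asymp t^{-\alpha}$ as $t\to\infty$ for some
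  $\alpha\in(1,2)$, then (R) holds with $e_n=n^{1/\alpha-1}$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:basic}. \end{proof}

\begin{remark}
Part 2 asks only for upper and lower bounds of the same order. A limit
theorem would require exact tail asymptotics.
\end{remark}

\section{Output Analysis}
\label{sec:oa}

\subsection{The Doubling Search}
Both procedures start from a crude rule. Given a tolerance $u\in(0,1]$,
let $B(u)$ be the first power of two $b\ge1/u$ such that
\[
|\gbar(2b,b)-\gbar(3b,b)|\le u,
\]
and let $\tilde\mu_u$ be the average of these two batch means. We call
this the \textit{search with tolerance $u$}. It reads $4B(u)$ values,
ignores those with index below $2/u$, and terminates almost surely by
the ergodic theorem.

\begin{proposition}
\label{prop:search}
Under (R), the ratios $B(u)/\no(u)$, $\no(u)/B(u)$ and
$(\tilde\mu_u-\mu)/u$ are tight. Also $u\,\no(u)\to\infty$, and
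$\no(tu)\asymp\no(u)$ for each fixed $t>0$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:search}. \end{proof}

Thus the search finds the right scale. It remains to choose the
constant factor between $u$ and $\epsilon$.

\subsection{An Unknown Rate}
Under (R) the appropriate factor can oscillate forever as
$\epsilon\to0$, so it cannot be learned at any one smaller scale. We
therefore test each candidate factor $2^{-i}$ at a growing range of
coarser tolerances, where the ergodic average can stand in for $\mu$.

\medskip\noindent\textbf{Procedure A.} Let
$n:=\lceil\epsilon^{-1/2}\rceil$.
\begin{enumerate}
\item For integers $i,k\ge0$ and each $0\le s<n$, apply the search with
  tolerance $2^{-i-k}$ to $g(X_s),g(X_{s+1}),\dots$. Record a
  \textit{miss} if it needs more than $\sqrt n$ values, or if its
  answer is farther than $2^{-k-1}$ from $\gbar_n$.
\item Say that $i$ \textit{passes} if there are at most $\delta n$
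  misses for each $0\le k\le\log\log n$. Let $I$ be the least $i$ that
  passes, or $0$ if none does. (No $i>\log_2n$ can pass.)
\item Apply the search to $g(X_0),g(X_1),\dots$ with tolerance
  $u:=2^{-I-\lceil\log_2(1/\epsilon)\rceil}$, and report $\tilde\mu_u$.
\end{enumerate}

\begin{theorem}
\label{thm:rate}
Let $X$ be Harris ergodic and suppose that (R) holds. Then, for any
initial distribution, Procedure A satisfies
$\liminf_{\epsilon\to0}c(\epsilon)\ge1-\delta$, and
$T(\epsilon)/\no(\epsilon)$ is tight.
\end{theorem}
\begin{proof} See Appendix~\ref{app:rate}. \end{proof}

\begin{remark}
The procedure depends only on $\epsilon$ and $\delta$. The theorem
assumes no reversibility, minorization or rate of mixing, and no moment
of $g$ beyond the first.
\end{remark}

\subsection{An Unknown Limit Distribution}
Under (L) the constant can be made sharp. Fix an integer $K\ge2$. Let
$Y(s,b)$ be the vector of the $K$ batch means $\gbar(s+ib,b)$,
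$0\le i<K$. For $y\in\mathbb R^K$ let
$\mad(y):=K^{-1}\sum_i|y_i-\bar y|$. Let $\mathcal M$ be a set of
functions on $\mathbb R^K$, consisting either of the mean alone or of
the mean and the $K$ order statistics.

\medskip\noindent\textbf{Procedure B.} Let
$n:=\lceil\epsilon^{-1/2}\rceil$ and $m:=\lfloor\sqrt n\rfloor$.
\begin{enumerate}
\item For $\Phi\in\mathcal M$, let $\hat\kappa_\Phi$ be the empirical
  $(1-\delta)$-quantile of
  \[
  \frac{|\Phi(Y(s+Km,m))-\gbar_n|}{\mad Y(s,m)},\qquad0\le s<n.
  \]
  Let $\hat\Phi$ minimize $\hat\kappa_\Phi$, and call the minimum
  $\hat\kappa$. Let $r_j$ be the median of $|\gbar(s,j)-\gbar_n|$ over
  $0\le s<n$, and set $\hat H:=\log_2(r_m/r_{2m})$. An undefined ratio
  is set to $1$, and $\hat H$ is set to $1/2$ if it is not a positive
  number.
\item Let $b:=B(K\epsilon)$, $\hat s:=\mad Y(5b,b)$ and
  $b':=\max\{1,\lceil b(\hat\kappa\hat s/\epsilon)^{1/\hat H}\rceil\}$.
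\item Report $\hat\Phi\big(Y((K+6)b,b')\big)$.
\end{enumerate}
For small $\epsilon$ the run length is $T=(K+6)b+Kb'$.

\begin{theorem}
\label{thm:limit}
Let $X$ be Harris ergodic and suppose that (L) holds. For any initial
distribution and any $K\ge2$, Procedure B satisfies
$c(\epsilon)\to1-\delta$, and $T(\epsilon)/\no(\epsilon)$ is tight.

Let $\rho:=0$ if $\mathcal M$ contains the order statistics and $Z$ is
not normal, and let $\rho:=1$ otherwise. For each $\eta>0$ there is a
$K_0$ such that
\[
\limsup_{\epsilon\to0}\Pr\left(\Big|\frac{T(\epsilon)}{\no(\epsilon)}
-\rho\Big|>\eta\right)\le\eta\qquad\text{for all }K\ge K_0.
\]
The number $K_0$ depends only on $\eta$, $\delta$ and the law of $Z$ up
to scale.
\end{theorem}
\begin{proof} See Appendix~\ref{app:limit}. \end{proof}

\begin{remark}
The value $\rho=0$ is possible because the oracle is committed to the
ergodic average. When the limit is not normal, a suitable order
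statistic of the batch means is much more accurate, and the procedure
finds it.
\end{remark}

\begin{remark}
\label{rem:clt}
Suppose it is known that a $\sqrt n$-CLT holds with variance
$\sigma^2>0$. By \eqref{eq:calib} below, $\sqrt m\,r_m$ converges in
probability to $\sigma$ times the upper quartile of $N(0,1)$. This
gives a consistent estimate $\hat\sigma$ from the first $2n$ values.
Skip $n$ more, and average the next
$\lceil z_0^2\hat\sigma^2/\epsilon^2\rceil$, where $z_0$ is the
$(1-\delta/2)$-quantile of $N(0,1)$. By \eqref{eq:gap} the coverage
tends to $1-\delta$, and $T/\no\to1$ in probability. Nothing beyond the
CLT is used.
\end{remark}

\subsection{What No Procedure Can Do}
A \textit{test problem} consists of a stationary, reversible, Harris
ergodic chain on a countable space and an indicator function $g$. It is
\textit{finite} if the space is finite and the asymptotic variance is
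positive. On a finite problem $\no(\epsilon)\asymp\epsilon^{-2}$.

\begin{theorem}
\label{thm:no}
Consider any fixed-width procedure.
\begin{enumerate}
\item If it terminates almost surely on every finite problem, then
  $\liminf_{\epsilon\to0}c(\epsilon)=0$ on some test problem. If also
  $T/\no$ is tight on every finite problem, this test problem can be
  chosen with $E|\gbar_n-\mu|=O(\sqrt{\log n/n})$.
\item Suppose there are $C<\infty$ and $\eta<1-\delta$ such that
  $\limsup_{\epsilon\to0}\Pr(T>C\no)\le\eta$ on every finite problem.
  Then the procedure is not valid on some test problem satisfying (R).
\item Suppose that each finite problem has a constant $C$ for which
  $\Pr(T>C\no)\to0$. Then $\liminf_{\epsilon\to0}c(\epsilon)=0$ on some
  test problem satisfying (L) with $Z$ standard normal and
  $e_n=O(n^{-1/2}\log n)$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:no}. \end{proof}

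\begin{remark}
Part 1 shows that the two-sided nature of (R) is essential.
Self-similarity plays a comparable role for adaptive confidence bands
\citep{gn}. Part 2 shows that the constants in Theorem~\ref{thm:rate}
must depend on the chain, and that no single procedure has the
properties of both A and B.
\end{remark}

\begin{remark}
Part 3 applies to any rule that stops once a normal interval, built
from a variance estimator consistent on finite problems, is narrow
enough. This includes the consistent batch means rule of \citet{jhcn}
and the rule of Remark~\ref{rem:clt}. Procedure B escapes because its
number of batches is fixed, so that $T/\no$ keeps some randomness in
the limit. The undercoverage that \citet{jhcn} observed with a fixed
number of batches arose with a rule that does not allow for this
randomness.
\end{remark}

\subsection{Practical Implementation Issues}
The guarantees are asymptotic and hold chain by chain. The procedures
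were designed for generality, and we make no finite-sample claim for
them. In particular, the range of tolerances tested by Procedure A
grows very slowly. The bounds on run length are in probability, not in
expectation, and rates slower than every power of $n$ are not covered.
Theorem~\ref{thm:no} concerns procedures that see only the values
$g(X_i)$. It does not restrict procedures that are also given
quantitative information about the kernel.

\section{Examples}
\label{sec:ex}

\subsection{Toy Example}
\label{sec:toy}
Consider the independence Metropolis--Hastings sampler on $[1,\infty)$
with target density $\beta x^{-\beta-1}$ and proposal density
$\lambda x^{-\lambda-1}$, where $\beta>1$, and let $g(x)=x$.
\citet{jhcn} took $\beta=10$ and $\lambda=9$, so that the sampler is
uniformly ergodic. Suppose instead that $\lambda>\beta$, so that the
proposal has lighter tails than the target.
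Appendix~\ref{app:toy} shows that (L) holds for every such pair, with
\[
e_n=\begin{cases}
n^{-1/2}&\text{if }\lambda<2\beta-2,\\
(\log n/n)^{1/2}&\text{if }\lambda=2\beta-2,\\
n^{-(\beta-1)/\lambda}&\text{if }\lambda>2\beta-2.
\end{cases}
\]
For instance, $\beta=10$ and $\lambda=30$ give
$\no(\epsilon)\asymp\epsilon^{-10/3}$ and no CLT, although $g$ has nine
moments. Procedure B has exact asymptotic coverage in all three regimes
without being told which one applies.

\subsection{Chains That Need Not Have a Limit Distribution}
Multiply the two densities above by measurable functions bounded away
from zero and infinity, and renormalize. If
$\lambda>\max\{\beta,2\beta-2\}$, then (R) still holds with
$e_n=n^{-(\beta-1)/\lambda}$ (Appendix~\ref{app:toy}). The tour sums
need no longer have regularly varying tails, but Theorem~\ref{thm:rate}
applies.

For a case where (L) certainly fails, take independent draws with
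$\Pr(X_i=j)=2^{-j}$ for $j\ge1$, and let $g(j)=2^{j/\alpha}$ with
$1<\alpha<2$. The function $t^\alpha\Pr(g(X_i)>t)$ oscillates
periodically in $\log t$ between positive constants. Hence $g(X_i)$ is
in no domain of attraction, while (R) holds by
Proposition~\ref{prop:split}.

\subsection{Summary}
Table~\ref{tab:summary} collects the results. Valid stopping at the
oracle's order of cost depends on the error having a definite rate. A
limit distribution adds control of the constant, and knowledge that the
usual CLT holds removes the last randomness from the run length.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.3cm}|p{4.9cm}|p{5.1cm}|}
\hline
Class of chains & Attainable & Incompatible with validity\\\hline
$\sqrt n$-CLT & exact coverage, $T/\no\to1$ & \\\hline
Limit law (L) & exact coverage, $T/\no$ near one with high probability
 & $\Pr(T\le C\no)\to1$\\\hline
Rate (R) & validity, $T/\no$ tight & tightness uniform over chains\\\hline
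Upper bound on the rate & & $T/\no$ tight\\\hline
Harris ergodic & & almost sure termination\\\hline
\end{tabular}
\caption{\label{tab:summary}What one procedure can achieve over a whole
class of chains. The upper bound in the fourth row is
$O(\sqrt{\log n/n})$.}
\end{table}

\appendix

\section{Proofs of Lemma~\ref{lem:stable} and Proposition~\ref{prop:split}}
\label{app:basic}

\subsection{Proof of Lemma~\ref{lem:stable}}
Work under $\Ppi$, and let $Z_1,Z_2,\dots$ be independent copies of
$Z$. By independence of blocks, $S_{kn}/a_n$ converges in law to
$Z_1+\dots+Z_k$. By convergence of types, $a_{kn}/a_n$ has a positive
limit $c_k$, and $Z_1+\dots+Z_k$ has the law of $c_kZ$. Hence $Z$ is
strictly stable with some index $\alpha\in(0,2]$, and $c_k=k^{1/\alpha}$
\citep[Ch.~VI]{feller}. Convergence of types also gives
$a_{n+1}\sim a_n$.

Let $m,n\to\infty$ and put $c:=(a_m^\alpha+a_n^\alpha)^{1/\alpha}$.
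Along a subsequence on which $a_m/c\to x$ and $a_n/c\to y$, the ratio
$S_{m+n}/c$ converges in law to $xZ_1+yZ_2$, which has the law of $Z$.
Therefore $a_{m+n}\sim c$. In particular $\liminf a_{m+n}/a_n\ge1$.

Now suppose $n'/n\to t>0$. Take positive integers $k,k_1,k_2$ with
$k_1<tk<k_2$, and put $m:=\lfloor n/k\rfloor$. Then
$a_n\sim k^{1/\alpha}a_m$, and both $n'-k_1m$ and $k_2m-n'$ tend to
infinity. So every limit point of $a_{n'}/a_n$ lies between
$(k_1/k)^{1/\alpha}$ and $(k_2/k)^{1/\alpha}$. It follows that $a_n$ is
regularly varying with index $1/\alpha$. The bound $e_n=O(n^{-\gamma})$
forces $\alpha>1$, and Potter's bounds \citep[Theorem~1.5.6]{bgt} give
\eqref{eq:decay} with exponent $H/2$.

A strictly stable law with $\alpha>1$ has mean zero and a continuous,
everywhere positive density. Thus
$\Ppi(|\gbar_m-\mu|\le\epsilon)-\Pr(|Z|\le\epsilon/e_m)\to0$ as
$m\to\infty$, uniformly in $\epsilon$, and $\no(\epsilon)\to\infty$.
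The inequality defining $\no$ holds at $m=\no$ and fails at $m=\no-1$.
This gives $\epsilon/e_{\no}\to z$. \qed

\subsection{Proof of Proposition~\ref{prop:split}}
Let $\Xi_k:=\xi_1+\dots+\xi_k$. In case 1 let $c_k$ be the usual
norming sequence, so that $\Xi_k/c_k$ has a nonconstant limit. In case
2 let $c_k:=k^{1/\alpha}$. In both cases $c_k$ is regularly varying
with index $1/\alpha$, and truncation at $c_k$ gives $E|\Xi_k|=O(c_k)$.
In case 2, $k\Pr(|\xi_1|>c_k)$ is bounded away from zero, so no
subsequence of $\Xi_k/c_k$ converges to a constant.

Start the chain from $Q$, and let $R_n$ be the number of tours
completed by time $n$. Decomposing at the last regeneration gives
\[
\Pr(|S_n-\Xi_{R_n}|>x)\le\sum_{j\ge0}\Pr(N_1>j,\ |S_j|>x).
\]
The right side tends to zero as $x\to\infty$, because $EN_1<\infty$.
Put $k_n:=\lfloor n/EN_1\rfloor$, so that $R_n/k_n\to1$ almost surely.
For fixed $\eta,x>0$, Doob's inequality gives
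\[
\limsup_n\Pr\Big(\max_{|k-k_n|\le\eta n}|\Xi_k-\Xi_{k_n}|>xc_n\Big)
\le C\eta^{1/\alpha}/x,
\]
with $C$ free of $\eta$ and $x$. Hence $(S_n-\Xi_{k_n})/c_n\to0$ in
probability, which proves both parts. \qed

\section{Proof of Proposition~\ref{prop:search}}
\label{app:search}

\subsection{Preliminary Results}
The search ignores the values before time $2/u$. By \eqref{eq:gap} we
may therefore work under $\Ppi$ throughout this appendix. Let $b_u$ be
the least power of two with $e_{b_u}\le u$. As $u\to0$ we have
$b_u\to\infty$ and $ub_u\ge a_{b_u}\to\infty$. For a random variable
$\xi$, or its law, write $\conc(\xi;w):=\sup_x\Pr(x\le\xi\le x+w)$. We
use the Kolmogorov--Rogozin inequality \citep[Ch.~2]{petrov}: there is
an absolute constant $C_1$ such that, for independent $\xi_i$ and
$w>0$,
\begin{equation}
\label{eq:kr}
\conc\Big(\sum_i\xi_i;w\Big)\le
C_1\Big[\sum_i\{1-\conc(\xi_i;w)\}\Big]^{-1/2}.
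\end{equation}

\begin{lemma}
\label{lem:early}
Assume (R). For each power of two $b$, let $\zeta_b$ be
$\mathcal F_{3b}$-measurable, and let
$E_b:=\{|\gbar(3b,b)-\zeta_b|\le u\}$. Then
\[
\lim_{k\to\infty}\limsup_{u\to0}\Ppi\big(E_b\text{ occurs for some power
of two }b\in[1/u,\,2^{-k}b_u]\big)=0.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: bridges are spread out.} There are $c,p>0$ such that
$\conc(S_m;6ca_m)\le1-5p$ for all large $m$. Otherwise tightness would
give a subsequence of $S_m/a_m$ with a constant limit. Put $w:=ca_m$,
and fix $\ell$ with $\bar d_\ell<p/9$. Let $\Lambda_m(x,y)$ be the
conditional law of $S_m$ given $X_0=x$ and $X_m=y$, and define
\[
f_m(x,y):=1-\max_{j\in\mathbb Z}\Lambda_m(x,y)\big([jw,(j+2)w]\big).
\]
Then $0\le f_m(x,y)\le1-\conc(\Lambda_m(x,y);w)$.

Write $S_m=U+V$, where $V$ collects the terms with indices
$\ell,\dots,m-\ell$. The law of $(X_0,V,X_m)$ is within $2\bar d_\ell$
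of the product of its marginals. If $j$ is a maximizer at $(X_0,X_m)$,
then
\begin{align*}
1-E_\pi f_m(X_0,X_m)&=\Ppi\big(jw\le S_m\le(j+2)w\big)\\
&\le\Ppi(|U|>w)+2\bar d_\ell+\conc(V;4w)\\
&\le2\Ppi(|U|>w)+2\bar d_\ell+\conc(S_m;6w).
\end{align*}
Since $U$ has $2\ell-1$ terms and $w\to\infty$, there is an
$m_0\ge\ell$ such that $E_\pi f_m(X_0,X_m)\ge4p$ for $m\ge m_0$.

\textit{Step 2: the bridge length.} Given $b\in[1/u,2^{-k}b_u]$, let
$m$ be the least power of two with
\[
m\ge\max\{\sqrt b,\ b(b/b_u)^{\gamma/2}\}.
\]
For large $k$ and small $u$ we have $m_0\le m\le b/2$. By
\eqref{eq:decay}, $u<e_{b_u/2}\le C_0(2b/b_u)^\gamma e_m$. Hence
$a_m\ge ub\,2^{k\gamma/2}/(2^\gamma C_0)$, and so $w\ge2ub$ once $k$ is
large.

\textit{Step 3: conditioning on a grid.} Let $M:=b/m-1$. For $0\le r<m$
put $t_i:=3b+r+im$, $0\le i\le M$, and
\[
F_r:=\sum_{i<M}f_m(X_{t_i},X_{t_{i+1}}).
\]
Condition on all $X_t$ with $t\le t_0$, $t\ge t_M$ or
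$t\in\{t_1,\dots,t_{M-1}\}$. By the Markov property, the sums of
$g-\mu$ over the intervals $[t_i,t_{i+1})$ are conditionally
independent, with laws $\Lambda_m(X_{t_i},X_{t_{i+1}})$. On $E_b$ their
total lies in an interval of length $2ub\le w$ that is determined by
the conditioning variables. So \eqref{eq:kr} gives
\begin{equation}
\label{eq:grid}
\Ppi(E_b,\ F_r\ge pM)\le C_1(pM)^{-1/2}.
\end{equation}

\textit{Step 4: many grids are good.} Take $D_i$ from
Lemma~\ref{lem:cheb}, and let $G_u$ be the event that
$\sum_{i<t}D_i\le pt/8$ for all $t\ge1/u$. The ergodic theorem gives
$\Ppi(G_u)\to1$. Observe that
\[
\bar F:=\frac1{mM}\sum_{r<m}F_r
=\frac1{b-m}\sum_{t=3b}^{4b-m-1}f_m(X_t,X_{t+m}).
\]
On $G_u$ the average of $D_t$ over the same range is at most $p$.
Lemma~\ref{lem:cheb} with $\eta=p$ therefore yields
$\Ppi(G_u,\ \bar F<2p)\le8m/(bp^2)$. If $\bar F\ge2p$, then at least
$pm$ of the offsets $r$ have $F_r\ge pM$. Summing \eqref{eq:grid} over
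$r$, we obtain
\[
\Ppi(E_b\cap G_u)\le\frac{8m}{bp^2}+\frac{C_1}{p^{3/2}\sqrt M}
\le C\big\{b^{-1/4}+(b/b_u)^{\gamma/4}\big\},
\]
with $C$ free of $b$, $k$ and $u$. The sum of these bounds over the
relevant powers of two is $O(u^{1/4}+2^{-k\gamma/4})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:search}}
Lemma~\ref{lem:early} with $\zeta_b=\gbar(2b,b)$ shows that $b_u/B(u)$
is tight. For $b=2^kb_u$ and small $u$ we have
$\Ppi(B(u)>b)\le2\Ppi(|\gbar_b-\mu|>u/2)$ and
$e_b\le C_02^{-k\gamma}u$. So $B(u)/b_u$ is tight as well.

Now take $\zeta_b=\mu$ in Lemma~\ref{lem:early}. For some fixed $k$ and
all small $u$, the value $b=2^{-k}b_u$ satisfies
$\Ppi(|\gbar_b-\mu|\le u)<1-\delta$, so $\no(u)>b$. Tightness and
\eqref{eq:decay} give $\no(u)=O(b_u)$. Thus $\no(u)\asymp b_u$. Since
\eqref{eq:decay} also gives $b_{tu}\asymp b_u$, only the assertion
about $\tilde\mu_u$ remains.

We claim that $e_n=O(e_{2n})$. If not, there is a subsequence on which
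$a_{2n}/a_n\to0$ and $S_n/a_n$ has a nonconstant limit. Along it
$S_{2n}/a_n$ tends to zero by tightness. By independence of blocks it
also tends to the sum of two independent copies of that limit, a
contradiction.

The claim and \eqref{eq:decay} give $e_{2b}=O(u)$ for $b=2^ib_u$ and
each fixed $i\in\mathbb Z$. Hence $(\gbar(2b,2b)-\mu)/u$ is tight for
each such $b$. With probability as near one as we please, $B(u)$ is one
of finitely many of these values. A union bound completes the proof.
\qed

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:limit}}

\subsection{Proof of Theorem~\ref{thm:rate}}
\label{app:rate}
Call $i$ \textit{safe} if
\[
\Ppi\big(|\tilde\mu_{2^{-i-k}}-\mu|>2^{-k}\big)\le\delta
\qquad\text{for every }k\ge0.
\]
Suppose $i$ is not safe. Then for some fixed $k$ and $t$, the event
that the search with tolerance $2^{-i-k}$ ends within $t$ steps and
errs by more than $2^{-k}$ has stationary probability above $\delta$.
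By Lemma~\ref{lem:cheb}, with probability tending to one this event
occurs at more than $\delta n$ starting points $s<n$. Each occurrence
is a miss once $|\gbar_n-\mu|\le2^{-k-1}$. So the probability that $i$
passes tends to zero.

By Proposition~\ref{prop:search} there is an $i_0$ such that
\[
\Ppi\big(|\tilde\mu_{2^{-i_0-k}}-\mu|>2^{-k-2}\big)\le\delta/3
\qquad\text{for every }k\ge0.
\]
For $k\le\log\log n$ we have $2^{-k}\ge1/\log n$. Let $f^{(k)}$ be the
indicator that the search with tolerance $2^{-i_0-k}$ needs more than
$\sqrt n$ values or errs by more than $2^{-k-2}$. It depends only on
the first $\lfloor\sqrt n\rfloor$ values. Let $b$ be the largest power
of two with $4b\le\sqrt n$. Since $e_b=O(n^{-\gamma/2})$, for large $n$
and all these $k$,
\[
E_\pi f^{(k)}\le\delta/3+2\Ppi\big(|\gbar_b-\mu|>2^{-i_0-1}/\log n\big)
\le\delta/2.
\]
By Lemma~\ref{lem:cheb}, with probability tending to one every
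$f^{(k)}$ has empirical frequency at most $\delta$. Also
$|\gbar_n-\mu|\le1/(4\log n)$ with probability tending to one, and then
a miss at $s$ implies $f^{(k)}_s=1$. So $i_0$ passes with probability
tending to one. We conclude that
\[
\Pr(I\le i_0\text{ and }I\text{ is safe})\to1.
\]

The index $I$ depends on the first $2n$ values, and the final search
uses only values with index at least $2/\epsilon$. By \eqref{eq:gap},
at a cost of $o(1)$ in probability we may run that search on an
independent stationary chain. Apply the definition of safety with
$k=\lceil\log_2(1/\epsilon)\rceil$ to get
$c(\epsilon)\ge1-\delta-o(1)$. Finally $T=4B(u)$ for small $\epsilon$,
and $2^{-i_0-1}\epsilon\le u\le\epsilon$ on $\{I\le i_0\}$. Tightness of
$T/\no(\epsilon)$ follows from Proposition~\ref{prop:search}. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}
\label{app:limit}
Let $\mathbf Z$ and $\mathbf Z'$ be independent vectors, each made of
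$K$ independent copies of $Z$. For $\Phi\in\mathcal M$, let
$\kappa_\Phi$ be the $(1-\delta)$-quantile of
$|\Phi(\mathbf Z')|/\mad\mathbf Z$, and put
$\kappa:=\min_\Phi\kappa_\Phi$. Since $\Phi(\mathbf Z')$ has a positive
density, this ratio has a continuous distribution function that is
strictly increasing on $(0,\infty)$.

\textit{Calibration.} Consider the empirical distribution, over $s<n$,
of the $2K$ variables $(\gbar(s+im,m)-\mu)/e_m$, $0\le i<2K$. Apply
Lemma~\ref{lem:cheb} to bounded continuous test functions and use
independence of blocks. This shows that the empirical distribution
converges weakly, in probability, to the law of
$(\mathbf Z,\mathbf Z')$. The same argument applies to batches of
length $2m$. Also $(\gbar_n-\mu)/e_m\to0$ in probability, and
$e_m/e_{2m}\to2^H$. Each $\Phi$ commutes with translation and positive
scaling, so in probability
\begin{equation}
\label{eq:calib}
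\hat\kappa_\Phi\to\kappa_\Phi,\qquad
r_m/e_m\to\operatorname{median}|Z|,\qquad\hat H\to H.
\end{equation}

\textit{Coverage.} Fix $i\in\mathbb Z$ and $\Phi\in\mathcal M$. Let $b$
be the deterministic number $2^ib_{K\epsilon}$, with $b_u$ as in
Appendix~\ref{app:search}, and let
$A:=\{B(K\epsilon)=b,\ \hat\Phi=\Phi\}$. For small $\epsilon$, this
event and all calibration statistics are $\mathcal F_{4b}$-measurable.
The three pieces of the chain on $[0,4b]$, $[5b,(K+5)b)$ and
$[(K+6)b,\infty)$ are separated by gaps of length at least $b$. By
\eqref{eq:gap} we may treat them as independent, with the last two
stationary.

Then $\hat s/e_b$ converges in law to $\mad\mathbf Z$. By regular
variation, $e_b/\epsilon$ is bounded away from zero and infinity. On
$A$, \eqref{eq:calib} gives $b'/b\sim(\kappa_\Phi\hat s/\epsilon)^{1/H}$,
where $\sim$ now means that the ratio tends to one in probability. Both
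$b'/b$ and $b/b'$ are tight. The uniform convergence theorem for
regularly varying sequences \citep[Theorem~1.5.2]{bgt} now yields
\begin{equation}
\label{eq:pivot}
\epsilon/e_{b'}\sim(\epsilon/e_b)(b'/b)^H\sim\kappa_\Phi\,\hat s/e_b.
\end{equation}
Let $F$ be the distribution function of $|\Phi(\mathbf Z')|$. The
length $b'$ tends to infinity and is independent of the third piece. So
on $A$ the conditional probability of coverage, given the first two
pieces, differs from $F(\epsilon/e_{b'})$ by a term tending to zero in
probability. As $\hat s$ is independent of $A$,
\[
\Pr(A,\ |\hat\mu-\mu|\le\epsilon)
=\Pr(A)\,EF(\kappa_\Phi\mad\mathbf Z)+o(1)=(1-\delta)\Pr(A)+o(1).
\]
Finitely many of the events $A$ carry all but an arbitrarily small
probability. Summing over them gives $c(\epsilon)\to1-\delta$.

\textit{Length of the last stage.} By Lemma~\ref{lem:stable},
$\epsilon/e_{\no}\to z$. Together with \eqref{eq:pivot} and
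$\hat\kappa\to\kappa$, this gives
\begin{equation}
\label{eq:length}
Kb'/\no(\epsilon)\ \stackrel{d}{\to}\ K\big(\kappa\mad\mathbf Z/z\big)^{1/H}.
\end{equation}
With Proposition~\ref{prop:search}, it follows that $T/\no$ is tight.

Now let $K\to\infty$. Then $\mad\mathbf Z\to E|Z|$ in probability. By
strict stability, $K^H$ times the mean of $\mathbf Z'$ has the law of
$Z$. So $K^H\kappa_{\rm mean}\to z/E|Z|$, and the right side of
\eqref{eq:length} tends to one in probability whenever
$\kappa=\kappa_{\rm mean}$.

This equality is trivial if $\mathcal M$ contains only the mean. It
also holds if $Z$ is normal. In that case $\Phi(\mathbf Z')$ is the
centered normal mean plus an independent function of the residuals,
and adding an independent term cannot increase the probability of a
symmetric interval.

If $Z$ is not normal, then $H<1/2$. The order statistic of rank
$\lceil K\Pr(Z\le0)\rceil$ is of order $K^{-1/2}$ in probability,
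because $Z$ has a positive continuous density at zero. If it belongs to
$\mathcal M$, then $\kappa=O(K^{-1/2})$. The right side of
\eqref{eq:length} is then of order $K^{1-1/(2H)}$, which tends to zero.

\textit{Length of the earlier stages.} Let $b$ now be the largest power
of two with $(K+6)b\le\eta\no(\epsilon)$. Then $b\ge1/(K\epsilon)$ for
small $\epsilon$, and
$\limsup e_b/\epsilon\le z^{-1}\{(2K+12)/\eta\}^H$. Hence
\[
\limsup_{\epsilon\to0}\Pr\big((K+6)B(K\epsilon)>\eta\no(\epsilon)\big)
\le\Pr\Big(|Z_1-Z_2|\ge zK\Big(\frac{\eta}{2K+12}\Big)^H\Big),
\]
which tends to zero as $K\to\infty$. This bound and the limit in
\eqref{eq:length} depend on the chain only through the law of $Z$ up to
scale. \qed

\section{Proof of Theorem~\ref{thm:no}}
\label{app:no}

\subsection{Preliminary Results}
A \textit{model} has finitely or infinitely many components
$j=1,2,\dots$, each with parameters $q_j,v_j>0$. Put
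\[
m_j:=2^{-j},\qquad\rho_j:=q_j/m_j,\qquad h_j:=\sqrt{v_jq_j}/m_j.
\]
We require $\rho_j\le1/2$, $q_{j+1}\le q_j/4$ and $\sum_jh_j\le1/2$.
Let $W^{(j)}$ be independent stationary chains on $\{0,1\}$. At each
step $W^{(j)}$ is redrawn from the Bernoulli$(m_j)$ law with
probability $\rho_j$, and otherwise stays where it is. With independent
uniform variables $\omega_t$, define
\[
p_t:=\frac14+\sum_jh_jW^{(j)}_t,\qquad Y_t:=I(\omega_t\le p_t),\qquad
X_t:=(W_t,Y_t),\qquad g(X_t):=Y_t.
\]
Since $\sum m_j$ and $\sum q_j$ are finite, $W_t$ lives on the
countable set of finitely supported binary sequences. The chain $X$ is
reversible and all its transition probabilities are positive. So a
model is a test problem, with $\mu=1/4+\sum_j\sqrt{v_jq_j}$.

Write $S_n=U_0+\sum_{j\ge1}U_j$, where
\[
U_0:=\sum_{t<n}(Y_t-p_t),\qquad U_j:=h_j\sum_{t<n}(W^{(j)}_t-m_j).
\]
The term $U_0$ is uncorrelated with the others, and
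$3n/16\le EU_0^2\le n/4$. In particular, a model with finitely many
components is a finite problem.

\begin{lemma}
\label{lem:moments}
For $j\ge1$, $E|U_j|\le2n\sqrt{v_jq_j}$ and $EU_j^2\le2nv_j$. If
$nq_j\ge1$, then $EU_j^2\ge nv_j/8$ and $EU_j^4\le48n^2v_j^2$.
\end{lemma}
\begin{proof}
Drop the index $j$, and note that $v=h^2m/\rho$. The first bound is the
triangle inequality. With $r:=1-\rho$,
\[
EU^2=h^2m(1-m)\sum_{s,t<n}r^{|s-t|}.
\]
The double sum is at most $2n/\rho$. If $n\rho\ge1$ it is at least
$n/(4\rho)$, since $r^{1/\rho}\ge1/4$. For $t_1\le t_2\le t_3\le t_4$,
reversibility and the Markov property give
\[
E\prod_{i=1}^4(W_{t_i}-m)
=r^{t_2-t_1}r^{t_4-t_3}E\big[(W_{t_2}-m)^2(W_{t_3}-m)^2\big]
\le r^{t_2-t_1}r^{t_4-t_3}(m^2+mr^{t_3-t_2}).
\]
Hence $EU^4\le24h^4(n^2m^2/\rho^2+nm/\rho^3)=24n^2v^2\{1+1/(nq)\}$.
\end{proof}

\begin{lemma}
\label{lem:hide}
Take a model with $j-1$ components, and let $\Pr'$ denote its law. Fix
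$\epsilon>0$ and positive integers $n$ and $M$. For $1\le i\le M$, add
a $j$th component with
\[
q_j=1/(Mn),\qquad v_j=25i^2Mn\epsilon^2,
\]
and suppose that the requirements on a model are met. For some $i$ the
enlarged model satisfies
\[
\Pr\big(T(\epsilon)\le n,\ |\hat\mu(\epsilon)-\mu|>2\epsilon\big)
\ge\Pr\nolimits'(T(\epsilon)\le n)-2/M-2^{-j}.
\]
\end{lemma}
\begin{proof}
The new component raises the mean by $5i\epsilon$. The intervals of
half-width $2\epsilon$ around the $M$ new means are disjoint. So one of
them has $\Pr'$-probability at most $1/M$ of containing $\hat\mu$ with
$T\le n$. The new component is zero at all times $t<n$ except with
probability $m_j+nq_j=2^{-j}+1/M$, and in that case the first $n$
outputs are unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}
Start with no components and proceed in stages. At stage $k$ we choose
$\epsilon_k\le1/k$ and $n_k$, and add finitely many components, the
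last of them by Lemma~\ref{lem:hide}. The number of new components is
fixed before $\epsilon_k$ and $n_k$ are chosen. Their parameters $h_j$
and $q_j$ will tend to zero as $\epsilon_k\to0$ and $n_k\to\infty$. We
can therefore meet the requirements on a model. We can also arrange
that the $h_j$ added after stage $k$ sum to at most
$\min\{\epsilon_k,1/(kn_k)\}$.

The final model then has mean within $\epsilon_k$ of the mean at stage
$k$, and the first $n_k$ outputs of the two models agree with
probability at least $1-1/k$. So in the final model
\begin{equation}
\label{eq:fail}
c(\epsilon_k)\le\Pr\nolimits'(T(\epsilon_k)>n_k)+2/M+2/k,
\end{equation}
where $\Pr'$ is the law to which Lemma~\ref{lem:hide} was applied at
stage $k$. Below, $J=J(n)$ is the number of $j$ with $nq_j\ge1$. It
tends to infinity and is $O(\log n)$.

\textit{Part 1.} Add one component at each stage, with $M=k$. Choose
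$\epsilon_k$ small and then $n_k$ large, so that
$\Pr'(T(\epsilon_k)>n_k)\le1/k$. Then $c(\epsilon_k)\to0$ by
\eqref{eq:fail}.

If $T/\no$ is tight, we may take $n_k=\lceil C\epsilon_k^{-2}\rceil$,
with $C$ chosen before $\epsilon_k$. Then $v_k\le25k^3(C+1)$, so for
small $\epsilon_k$ we have $v_k\le4^{-k}\log(1/q_k)$. For $n\ge3$,
Lemma~\ref{lem:moments} gives $E|U_k|\le2^{1-k}\sqrt{n\log n}$. To see
this, use the second-moment bound if $nq_k\ge1$. Otherwise use the
first-moment bound and the monotonicity of $q\log(1/q)$ on $(0,1/e)$.
Summing over $k$ gives $E|S_n|=O(\sqrt{n\log n})$.

\textit{Part 2.} Add one component at each stage, with $M$ fixed so
that $\eta+2/M<1-\delta$. Put $V_k:=1+v_1+\dots+v_k$. Before stage $k$
the asymptotic variance is at most $2V_{k-1}$. Let $C':=1+3Cz_0^2$,
with $z_0$ as in Remark~\ref{rem:clt}, and take
$n_k:=\lceil C'V_{k-1}\epsilon_k^{-2}\rceil$. For small $\epsilon_k$ we
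have $n_k\ge C\no(\epsilon_k)$ and $\Pr'(T(\epsilon_k)>n_k)\le\eta+1/k$.
By \eqref{eq:fail} the procedure is not valid on the final model.

It remains to check (R). We have
$2\le V_k/V_{k-1}\le A:=1+25M^3(C'+1)$, and we may arrange that
$q_{k+1}\le q_k/A^2$. Put $a_n:=\sqrt{nV_J}$. Then $U_0/a_n\to0$ in
probability, and $\sum_{1\le j\le J}EU_j^2\le2a_n^2$. For $i\ge0$,
\[
E|U_{J+1+i}|\le2\sqrt{nv_{J+1+i}}\,\sqrt{nq_{J+1+i}}
\le2a_nA^{(1-i)/2}.
\]
So $S_n/a_n$ is tight. The variable $U_J/a_n$ has mean zero, second
moment at least $1/16$ and fourth moment at most $48$. It is
independent of the other $U_j$ with $j\ge1$. Hence no subsequence of
$S_n/a_n$ has a constant limit.

Finally, for $m\le n$ we have $A^{2\{J(n)-J(m)-1\}}\le n/m$. Therefore
$V_{J(n)}/V_{J(m)}\le A\sqrt{n/m}$, which is \eqref{eq:decay} with
$\gamma=1/4$.

\textit{Part 3.} Suppose there are $j'$ components before stage $k$.
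Choose $C\ge1$ such that $\Pr(T>C\epsilon^{-2})\to0$ in this model. Fix
$j''>j'+1$ with $\sqrt{j''}\ge25k^3(C+1)$. Put
$n:=\lceil C\epsilon^{-2}\rceil$, and add the components $j'<j<j''$
with
\[
v_j=1,\qquad q_j=4^{j''-j}/(kn).
\]
Call the resulting law $\Pr'$. The new $h_j$ have sum $h=O(n^{-1/2})$
as $\epsilon\to0$.

Realize the old and new models with the same chains $W^{(j)}$. Given
these, the outputs are independent Bernoulli variables whose success
probabilities lie in $[1/4,3/4]$ and differ between the models by at
most $h$. So the likelihood ratio of the first $n$ outputs has second
moment at most $(1+16h^2/3)^n$, which is bounded. By the
Cauchy--Schwarz inequality, $\Pr'(T>n)\to0$. Take $\epsilon_k$ so small
that this probability is at most $1/k$, and add component $j''$ by
Lemma~\ref{lem:hide} with $M=k$. Then $c(\epsilon_k)\to0$ by
\eqref{eq:fail}.

In the final model $1\le v_j\le\sqrt j$ for all $j$. For large $n$ put
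$a_n^2:=\sum_{1\le j\le J}EU_j^2$, so that
$nJ/8\le a_n^2\le2nJ^{3/2}$. By Lemma~\ref{lem:moments},
\[
a_n^{-4}\sum_{1\le j\le J}EU_j^4
=O\left(\frac{\max_{j\le J}v_j}{\sum_{j\le J}v_j}\right)=O(J^{-1/2}).
\]
Lyapunov's theorem shows that $\sum_{1\le j\le J}U_j/a_n$ is
asymptotically standard normal. The other terms are negligible, since
$E|U_0|\le\sqrt n$ and
\[
\sum_{j>J}E|U_j|\le2\sqrt n\sum_{i\ge0}(J+1+i)^{1/4}2^{-i}=o(a_n).
\]
Thus (L) holds with $Z$ standard normal and
$e_n=a_n/n=O(n^{-1/2}\log n)$. \qed

\section{Calculations for Section~\ref{sec:ex}}
\label{app:toy}
Let $\nu$ be the proposal distribution and $w:=d\pi/d\nu$. Then
$w(x)=w_0x^{\lambda-\beta}$ with $w_0=\beta/\lambda$. Put
$M(x):=\int\min\{w(x),w(y)\}\,\nu(dy)$, so that $w_0\le M\le1$ and
$M(x)\to1$ as $x\to\infty$. The acceptance probability at $x$ is
$A(x)=M(x)/w(x)$. An accepted move has the law
\[
J(x,dy)=\frac{\min\{w(x),w(y)\}}{M(x)}\,\nu(dy),\qquad
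w_0\nu\le J(x,\cdot)\le\pi/w_0.
\]
We may therefore split the chain with $Q=\nu$ and $s=w_0A$. Each
accepted move is a regeneration with probability $w_0$, so a tour
consists of a geometric number $G$ of sojourns. A sojourn at $y$
contributes $\zeta=(y-\mu)\tau$ to $\xi_1$, where $\tau$ is geometric
with success probability $A(y)$.

The mean number of sojourns per tour that are located in $dy$ is
$EN_1\,A(y)\pi(dy)=EN_1\,M(y)\nu(dy)$. So the mean number with
$\zeta>t$ is
\[
\Lambda(t)=EN_1\int_\mu^\infty\{1-A(y)\}^{\lfloor t/(y-\mu)\rfloor}M(y)\,\nu(dy).
\]
Put $a:=\lambda-\beta+1>1$ and $\theta:=\lambda/a>1$, and substitute
$y=t^{1/a}x$. The first factor tends to $\exp\{-1/(w_0x^a)\}$ and is at
most $\exp(1-x^{-a})$. By dominated convergence,
$\Lambda(t)\sim ct^{-\theta}$ for some $c>0$. The mean number of
sojourns with $\zeta<-t$ is exponentially small in $t$.

If $y$ has law $\pi$, then $|\zeta|$ has a finite moment of some order
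$\eta>0$. Since $J(x,\cdot)\le\pi/w_0$, given any part of a tour the
mean number of later sojourns in it with $|\zeta|>t$ is $O(t^{-\eta})$.
Let $t':=t/\log^3t$. The mean number of pairs of sojourns in one tour
with $|\zeta|>t'$ is therefore $O(t'^{-\theta-\eta})=o(t^{-\theta})$.
Also $\Pr(G>\log^2t)=o(t^{-\theta})$. Outside these two exceptional
events, $\xi_1$ is within $t/\log t$ of its term of largest absolute
value. Bonferroni's inequalities now give
\[
\Pr(\xi_1>t)\sim ct^{-\theta},\qquad\Pr(\xi_1<-t)=o(t^{-\theta}).
\]
So $\xi_1$ is in the domain of attraction of a stable law of index
$\min\{\theta,2\}$, and Proposition~\ref{prop:split} applies. The
stated rates follow because $1-1/\theta=(\beta-1)/\lambda$, and
$\theta<2$ exactly when $\lambda>2\beta-2$.

If the densities are changed by factors bounded away from zero and
infinity, take $w_0:=\inf w>0$. Then $A(y)\asymp y^{\beta-\lambda}$,
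and the same argument gives $\Lambda(t)\asymp t^{-\theta}$ and
$\Pr(|\xi_1|>t)\asymp t^{-\theta}$. When $\theta<2$, part 2 of
Proposition~\ref{prop:split} applies.

\begin{thebibliography}{}

\bibitem[Bahadur and Savage(1956)]{bs}
Bahadur, R.~R. and Savage, L.~J. (1956).
The nonexistence of certain statistical procedures in nonparametric problems.
{\em The Annals of Mathematical Statistics}, 27:1115--1122.

\bibitem[Bednorz and {\L}atuszy\'nski(2007)]{bl}
Bednorz, W. and {\L}atuszy\'nski, K. (2007).
A few remarks on ``Fixed-width output analysis for Markov chain Monte Carlo'' by Jones et al.
{\em Journal of the American Statistical Association}, 102:1485--1486.

\bibitem[Bertail et~al.(1999)]{bpr}
Bertail, P., Politis, D.~N., and Romano, J.~P. (1999).
On subsampling estimators with unknown rate of convergence.
{\em Journal of the American Statistical Association}, 94:569--579.

\bibitem[Bingham et~al.(1987)]{bgt}
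Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L. (1987).
{\em Regular Variation}. Cambridge University Press.

\bibitem[Blanchet et~al.(2026)]{bgy}
Blanchet, J., Glynn, P., and Yang, W. (2026).
Extending subsampling to sequential stopping. arXiv:2609.00717.

\bibitem[Bre\v{s}ar et~al.(2025)]{bmr}
Bre\v{s}ar, M., Mijatovi\'c, A., and Roberts, G. (2025).
Ergodic central limit theorem for subgeometric Markov chains. arXiv:2512.18255.

\bibitem[Brown et~al.(2026)]{brz}
Brown, A., Rosenthal, J.~S., and Zhou, Q. (2026).
Markov chain CLTs: Resolving open problems. arXiv:2609.07819.

\bibitem[Chow and Robbins(1965)]{cr}
Chow, Y.~S. and Robbins, H. (1965).
On the asymptotic theory of fixed-width sequential confidence intervals for the mean.
{\em The Annals of Mathematical Statistics}, 36:457--462.

\bibitem[Dong and Glynn(2019)]{dg}
Dong, J. and Glynn, P.~W. (2019).
The asymptotic validity of sequential stopping rules for confidence interval construction using standardized time series.
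In {\em Proceedings of the Winter Simulation Conference}.

\bibitem[Feller(1971)]{feller}
Feller, W. (1971).
{\em An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, New York.

\bibitem[Flegal and Jones(2010)]{fj}
Flegal, J.~M. and Jones, G.~L. (2010).
Batch means and spectral variance estimators in Markov chain Monte Carlo.
{\em The Annals of Statistics}, 38:1034--1070.

\bibitem[Gin\'e and Nickl(2010)]{gn}
Gin\'e, E. and Nickl, R. (2010).
Confidence bands in density estimation.
{\em The Annals of Statistics}, 38:1122--1170.

\bibitem[Glynn and Whitt(1992)]{gw}
Glynn, P.~W. and Whitt, W. (1992).
The asymptotic validity of sequential stopping rules for stochastic simulations.
{\em The Annals of Applied Probability}, 2:180--198.

\bibitem[Ibragimov and Linnik(1971)]{il}
Ibragimov, I.~A. and Linnik, Y.~V. (1971).
{\em Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.

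\bibitem[Jones et~al.(2006)]{jhcn}
Jones, G.~L., Haran, M., Caffo, B.~S., and Neath, R. (2006).
Fixed-width output analysis for Markov chain Monte Carlo.
{\em Journal of the American Statistical Association}, 101:1537--1547.

\bibitem[Kuchibhotla et~al.(2024)]{hulc}
Kuchibhotla, A.~K., Balakrishnan, S., and Wasserman, L. (2024).
The HulC: Confidence regions from convex hulls.
{\em Journal of the Royal Statistical Society, {\rm Series B}}, 86:586--622.

\bibitem[Meyn and Tweedie(1993)]{mt}
Meyn, S.~P. and Tweedie, R.~L. (1993).
{\em Markov Chains and Stochastic Stability}. Springer-Verlag, London.

\bibitem[Mykland et~al.(1995)]{mty}
Mykland, P., Tierney, L., and Yu, B. (1995).
Regeneration in Markov chain samplers.
{\em Journal of the American Statistical Association}, 90:233--241.

\bibitem[Nakayama(1994)]{nak}
Nakayama, M.~K. (1994).
Two-stage stopping procedures based on standardized time series.
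{\em Management Science}, 40:1189--1206.

\bibitem[Peng(2001)]{peng}
Peng, L. (2001).
Estimating the mean of a heavy tailed distribution.
{\em Statistics and Probability Letters}, 52:255--264.

\bibitem[Pengel et~al.(2024)]{pyz}
Pengel, A., Yang, J., and Zhou, Z. (2024).
Gaussian approximation and output analysis for high-dimensional MCMC. arXiv:2407.05492.

\bibitem[Petrov(1995)]{petrov}
Petrov, V.~V. (1995).
{\em Limit Theorems of Probability Theory}. Oxford University Press.

\bibitem[Politis and Romano(1994)]{pr}
Politis, D.~N. and Romano, J.~P. (1994).
Large sample confidence regions based on subsamples under minimal assumptions.
{\em The Annals of Statistics}, 22:2031--2050.

\bibitem[Roberts(1999)]{rob}
Roberts, G.~O. (1999).
A note on acceptance rate criteria for CLTs for Metropolis--Hastings algorithms.
{\em Journal of Applied Probability}, 36:1210--1217.

\bibitem[Romano and Wolf(1999)]{rw}
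Romano, J.~P. and Wolf, M. (1999).
Subsampling inference for the mean in the heavy-tailed case.
{\em Metrika}, 50:55--69.

\bibitem[Stein(1945)]{stein}
Stein, C. (1945).
A two-sample test for a linear hypothesis whose power is independent of the variance.
{\em The Annals of Mathematical Statistics}, 16:243--258.

\bibitem[Vats et~al.(2019)]{vfj}
Vats, D., Flegal, J.~M., and Jones, G.~L. (2019).
Multivariate output analysis for Markov chain Monte Carlo.
{\em Biometrika}, 106:321--337.

\end{thebibliography}
\end{document}
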